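# Identification and Optimal Inference for Latent Factors in Short Panels

Claude

*Autonomous unpublished manuscript*

**Abstract**

We find all moment restrictions implied by a panel model with $T$ dates, $k$ latent factors, unrestricted loadings and martingale difference errors. There is one conditional restriction for each set of $k+1$ dates, and together they are locally equivalent to the model. They generically identify the factor space for every $k\le T-2$, beyond the Ledermann bound, and $T-2$ cannot be improved. They also yield the semiparametric efficiency bound for the factors and the power envelope over all tests of their number. With $n$ units, an omitted factor is generically detectable once its variance dominates $1/n$, whereas the likelihood ratio test needs order $1/\sqrt n$. An eigenvalue test attains the optimal rate and is valid without any identification condition.

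**Keywords:** Latent factor analysis, short panels, Ledermann bound, weak factors, semiparametric efficiency.

## 1 Introduction

Latent factors describe the comovement of asset returns in the Arbitrage Pricing Theory (Ross (1976), Chamberlain and Rothschild (1983)) and time-varying heterogeneity in panel regressions (Holtz-Eakin, Newey and Rosen (1988)). When the number $T$ of dates is small, the loadings cannot be estimated consistently. Everything we learn about the factors must then come from the cross-sectional distribution of $T$ outcomes.

Factor analysis (FA) uses the covariance matrix of that distribution. Fortin, Gagliardini and Scaillet (FGS, 2023) extend FA inference to short panels with non-Gaussian, heteroskedastic and block-dependent errors. They give conditions under which the likelihood ratio (LR) test for the number $k$ of factors is optimal within a class of invariant tests built on the residual covariance matrix. The covariance approach has three limits. First, it needs $(T-k)^2\ge T+k$, the bound of Ledermann (1937); see Anderson and Rubin (1956) and Bekker and ten Berge (1997). Second, the LR test misses an omitted factor whose variance is $o(n^{-1/2})$. Third, its critical values are derived for exactly $k$ identified factors, and not for at most $k$. We ask which of these limits belong to the model, and how well any procedure can do.

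One strand of the literature goes beyond covariances by using non-Gaussianity (Reiersøl (1950), Bonhomme and Robin (2009), Ben-Moshe (2021)). It takes the errors to be independent of the latent variables, so that the idiosyncratic volatility of a stock cannot depend on its betas. A second strand removes the loadings by quasi-differencing and uses instruments (Madansky (1964), Holtz-Eakin et al. (1988), Ahn, Lee and Schmidt (2013)). Chamberlain (1992) gives the efficiency bound for a given list of sequential restrictions, which leaves open whether a model implies others. A third strand looks for complete lists. Ahn and Schmidt (1995) obtain one under second-moment assumptions with an additive effect. Bonhomme (2012) and Bonhomme, Dano and Graham (2025) characterize all moment restrictions when the outcome has a parametric density given the individual effect. Here that density is unknown.

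We assume that the errors are martingale differences given the loadings, and make four contributions.

(i) We give an explicit and complete list of moment restrictions. We also prove an exact converse: near a distribution with a bounded positive latent density, every distribution that satisfies the list is generated by the model.

(ii) The factor space is generically identified for $k\le T-2$, and it is not identified at such distributions for $k=T-1$. At $k=T-2$ our rank condition is necessary and sufficient.

(iii) We derive the efficiency bound over all regular estimators, and the power envelope over all tests against weak factors. The generic detection threshold for the variance of a factor is $1/n$.

(iv) We give a closed-form test of at most $k$ factors that reaches this threshold. It is valid under fixed effects, heteroskedasticity and block dependence.

Several ingredients are borrowed. That nonlinear functions of one instrument can identify many coefficients is known from Escanciano (2018) and Tsyawo (2023), and our rank condition is their linear completeness condition applied to past outcomes. Lemma 1 uses the deletion and contraction argument for products of linear forms (see Berget (2010)). The passage from a tangent space to bounds follows Chamberlain (1987) and Chen and Santos (2018). Our test statistic is related to those of Bierens (1982), Antoine and Lavergne (2014) and Lee and Shao (2018), and we bound its distribution as in Székely, Rizzo and Bakirov (2007). The main new step is the converse in (i), which is what makes (ii) and (iii) sharp.

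Section 2 presents the model and the restrictions. Section 3 lists the assumptions. Section 4 treats completeness and identification, and Section 5 treats efficiency and power. Section 6 concludes. Appendix A contains the proofs.

## 2 Latent factor model and moment restrictions

The model is
$$y_i=\mu+F\beta_i+\varepsilon_i,\qquad i=1,\dots,n,\tag{1}$$
where $y_i\in\mathbb R^T$, $\beta_i\in\mathbb R^k$ and $1\le k\le T-1$. The parameter is $\theta=(\mu,F)$, and row $f_t'$ of $F$ holds the factor values at date $t$. We write $v(b)=\mu+Fb$ and call $\mathcal A=\{v(b):b\in\mathbb R^k\}$ the factor space.

Except in Proposition 5(a), the pairs $(\beta_i,\varepsilon_i)$ are i.i.d. with finite second moments, and we drop the index $i$. Subscripts such as $y_{<t}$ and $F_C$ select dates.

**Assumption 1.** $E[\varepsilon_t\mid\beta,\varepsilon_{<t}]=0$ for $t=1,\dots,T$.

The law of $(\beta,\varepsilon)$ is otherwise free. Error variances may vary over dates and units, follow GARCH or stochastic volatility processes, and depend on the loadings. Assumption 1 is stronger than the absence of serial correlation under which FGS derive their test. Martingale differences are their leading example, and they impose them for feasible inference on the factors. Let $\mathcal P(\theta)$ be the set of laws of $y$ generated by (1) under Assumption 1.

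For a set $C=\{c_0<c_1<\dots<c_k\}$ of $k+1$ dates, define
$$\ell_C(x)=\det[x_C:F_C],\qquad m_C(y;\theta)=\ell_C(y-\mu)\prod_{t>c_1,\ t\notin C}(y_t-\mu_t).\tag{2}$$
The linear form $\ell_C$ is the quasi-difference that removes the loadings using the dates in $C$. The polynomial $m_C$ has degree at most $T-k$. Our $\binom T{k+1}$ restrictions are
$$E[m_C(y;\theta)\mid y_{<c_0}]=0\qquad\text{for all }C.\tag{3}$$

For example, with $T=3$, $k=1$ and $\mu=0$ they read
$$E[f_3y_2-f_2y_3\mid y_1]=0,\qquad E[f_3y_1-f_1y_3]=0,\qquad E[(f_2y_1-f_1y_2)y_3]=0.$$
With $T=4$, the list contains the cubic restriction $E[(f_2y_1-f_1y_2)y_3y_4]=0$.

To study power, we add a factor with path $g\in\mathbb R^T$ and square integrable loading $\lambda$:
$$y=\mu+F\beta+\delta g\lambda+\varepsilon,\qquad E[\varepsilon_t\mid\beta,\lambda,\varepsilon_{<t}]=0.\tag{4}$$
The law of $(\beta,\lambda,\varepsilon)$ is fixed, and the factor is weak when $\delta=\delta_n\to0$. Regressing $\lambda$ on $\beta$ shows that $V[y]$ is within $O(\delta^2)$ of a $k$-factor covariance matrix. The local alternatives of FGS correspond to $\delta_n^2$ of order $n^{-1/2}$.

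## 3 Regularity assumptions

Each result uses only some of the following assumptions. Let $z$ collect the first $T-k-1$ outcomes and $w$ the last $k+1$. Subscript $w$ selects the last $k+1$ dates. A box is a product of bounded open intervals.

**Assumption 2.** Any $k$ rows of $F$ are linearly independent.

**Assumption 3.** We have $k\le T-2$, and $V[E(\beta\mid z)]$ is non-singular.

**Assumption 4.** The vector $(\beta,y)$ takes values in a box $B\times Y$, on which it has a density that is bounded and bounded away from zero.

**Assumption 5.** (a) The vector $(\beta,y)$ has a density that is bounded away from zero on $B\times Y$, for one box $B$ and each box $Y$. (b) The moments of $(\beta,\varepsilon)$ of order $2(T-k)$ are finite. (c) Given $(\beta,\lambda)$, the error has a positive, continuously differentiable density $\pi$, and $E[(1+|\beta|^2+\lambda^2)|\nabla_\varepsilon\log\pi|^2]<\infty$.

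**Assumption 6.** The matrices $[F_w:g_w]$ and $V[E((\beta',\lambda)'\mid z)]$ are non-singular, where $z$ is computed at $\delta=0$.

**Assumption 7.** The $\beta_i$ are non-random. The units are partitioned into known independent blocks $I_j$ with $\sum_j|I_j|^4=o(n^2)$. In each block, $(\varepsilon_{i,t})_{i\in I_j}$ is a vector martingale difference sequence. The smallest eigenvalue of its conditional variance has expectation at least $\underline c>0$, and $E[\varepsilon_{i,t}^4]\le\bar c$, for constants $\underline c,\bar c$.

Assumption 2 holds for almost every $F$. Assumption 3 says that no linear combination of the loadings is mean independent of the early outcomes. It can hold for any $k$ with a scalar $z$, because the regression may be nonlinear.

Assumption 4 keeps the distribution away from the inequality restrictions of the model, such as non-negative variances. We use it only to construct latent structures that reproduce a given distribution exactly. Assumption 5 replaces it in the efficiency analysis and allows unbounded support. For estimation alone, we can take $\lambda=0$.

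Assumption 6 is the rank condition for the enlarged vector of loadings. Assumption 7 is a fixed effects design with block dependence, of the kind used by FGS.

## 4 Empirical content and identification

### 4.1 Completeness of the restrictions

**Proposition 1.** *Let Assumption 2 hold.*

*(a) Under Assumption 1, if $(\beta,\varepsilon)$ has finite moments of order $T-k$, then (3) holds.*

*(b) Let $m$ be locally integrable on $\mathbb R^T$. Suppose that $E[m(y)]=0$ whenever (1) and Assumption 1 hold at $\theta$ and $(\beta,y)$ has a bounded density with bounded support. Then there are locally integrable functions $a_C$ such that, almost everywhere,*
$$m(y)=\sum_Ca_C(y_{<c_0})\,m_C(y;\theta).$$

*(c) Let Assumptions 1 and 4 hold, and let $p$ be the density of $y$. There is $\eta>0$ with the following property. If $|\tilde\theta-\theta|<\eta$ and $\tilde p$ is a density on $Y$ with $\|\tilde p-p\|_\infty<\eta$, then $\tilde p\in\mathcal P(\tilde\theta)$ if and only if $\tilde p$ satisfies (3) at $\tilde\theta$.*

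Part (b) says that no moment condition is missing. Part (c) is stronger: locally, the model imposes no other restriction of any form. We can therefore replace a model with latent variables and unknown error distributions by a finite system of restrictions on observables.

### 4.2 How many factors can be identified?

**Proposition 2.** *Let Assumptions 1 and 2 hold.*

*(a) Let Assumption 3 hold. Any representation of the law of $y$ with at most $k$ factors that satisfies Assumption 1 has exactly $k$ factors. It has the same factor space $\mathcal A$, the same systematic variance $FV[\beta]F'$, and the same error variance $V[\varepsilon]$.*

*(b) Let $k=T-2$ and let Assumption 4 hold. If Assumption 3 fails, there are factor spaces different from $\mathcal A$, and arbitrarily close to it, that generate the same law of $y$.*

*(c) If $k=T-1$ and Assumption 4 holds, such factor spaces always exist.*

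For $T=6,12,20$, the Ledermann bound allows at most $3,7,14$ factors. Proposition 2 allows $4,10,18$. The competing representation in (a) need not satisfy Assumptions 2 and 3, and the proof recovers $\mathcal A$ in closed form.

The next result shows that failure of the rank condition is exceptional.

**Proposition 3.** *Let $k\le T-2$.*

*(a) Fix $\theta$ and the law of $\beta$. Consider the laws of $(\beta,\varepsilon)$ that satisfy Assumption 1 and under which $(\beta,y_1)$ has a density bounded away from zero on some box. Those satisfying Assumption 3 form an open and dense subset in total variation.*

*(b) Let the components of $\beta$ be independent and non-degenerate, with moment generating functions finite near zero. Suppose that at most one is Gaussian and that $\varepsilon_1$ is independent of $\beta$. Then Assumption 3 holds for almost every $f_1$.*

Part (a) does not use Assumption 2. Applied to the loadings $(\beta,\lambda)$ and the matrix $[F:0]$, it shows that Assumption 6 is generic as well.

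## 5 Efficiency and local asymptotic power

### 5.1 Efficiency bound and power envelope

We normalize the last $k$ rows of $[\mu:F]$ to $[0:I_k]$, and let $\theta$ denote the vector of the remaining entries.

Let $P$ be the law of $y$ at $\delta=0$. Let $\mathcal H$ be the closed linear span in $L^2(P)$ of the functions $a(y_{<c_0})m_C(y;\theta)$, where $a$ is smooth with compact support, or constant if $c_0=1$. Choose a linearly independent sequence of such functions whose span is dense in $\mathcal H$, and stack the first $J$ in $\Psi_J(y;\theta)$. Define
$$\Omega_J=E[\Psi_J\Psi_J'],\qquad D_J=E\Big[\frac{\partial\Psi_J}{\partial\theta'}\Big],\qquad d_J=E\Big[\lambda\frac{\partial\Psi_J}{\partial y'}\Big]g,$$
$$\mathcal I_J=D_J'\Omega_J^{-1}D_J,\qquad \tau_J^2=\min_h\,(d_J+D_Jh)'\Omega_J^{-1}(d_J+D_Jh).$$

A *regular path* in the $k$-factor model replaces $\theta$ by $\theta+\eta h$ and multiplies the law of $(\beta,\varepsilon)$ by $1+\eta\bar u$. Here $\bar u$ is bounded, has mean zero, and preserves Assumption 1. An estimator is regular if its centered limit distribution is the same along all such paths with $\eta=n^{-1/2}$. A test has local level $\alpha$ if the upper limit of its rejection probability is at most $\alpha$ along each of them. Any test with uniform asymptotic level $\alpha$ near $P$ has this property.

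**Proposition 4.** *Let Assumptions 1–3 and 5 hold.*

*(a) As $J\to\infty$, $\mathcal I_J$ converges to a finite non-singular matrix $\mathcal I$. Every regular estimator of $\theta$ has asymptotic variance at least $\mathcal I^{-1}$. For large fixed $J$, a feasible GMM estimator based on $\Psi_J$ has asymptotic variance $\mathcal I_J^{-1}$.*

*(b) The sequence $\tau_J$ converges to a finite $\tau$. Under (4) with $\sqrt n\,\delta_n\to c\ge0$, the upper limit of the power of every test of local level $\alpha$ is at most*
$$\Phi\big(c\tau-\Phi^{-1}(1-\alpha)\big),\tag{5}$$
*where $\Phi$ is the standard normal distribution function. If $\tau_J>0$, a one-sided GMM test based on $\Psi_J$ has local level $\alpha$ and limiting power (5) with $\tau_J$ in place of $\tau$. Hence (5) is the power envelope.*

*(c) Under Assumption 6, $\tau>0$.*

Under Assumption 6, the detection threshold is therefore $\delta_n^2\asymp1/n$. FGS note that their test cannot detect a factor with $\sqrt n\,\delta_n^2\to0$. The reason for the gap is that an omitted factor violates the covariance restrictions at order $\delta^2$, and violates (3) at order $\delta$.

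The gain does not require non-Gaussian betas. Let $T\ge2k+1$, $\beta\sim N(0,I_k)$ and $\varepsilon=\sigma e$, where $e\sim N(0,I_T)$, the volatility $\sigma$ takes values in a compact subset of $(0,\infty)$, and $\beta,\sigma,e$ are independent. Let $\lambda$ be a function of $\sigma$ that is correlated with $\sigma^2$. Then $E[\beta\mid z]$ is odd in $z$, and its variance is non-singular because $\mathrm{Cov}(\beta,z)$ has rank $k$. The function $E[\lambda\mid z]$ is even, and it is not constant because $\mathrm{Cov}(\lambda,y_1^2)\ne0$. So Assumption 6 holds for almost every $g$. It is enough that exposure to the weak factor is related to idiosyncratic volatility.

Some such dependence is needed. Suppose that $\varepsilon\sim N(0,I_T)$, that $\lambda$ is a symmetric random sign, and that $\beta,\lambda,\varepsilon$ are independent. The chi-square divergence of (4) from the null is then at most $\cosh(\delta^2|g|^2)-1=O(\delta^4)$. In that case no test improves on the rate of FGS.

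### 5.2 A rate-optimal test of at most $k$ factors

The tests in Proposition 4(b) are directed at a given alternative. The following one needs no knowledge of $g$ or $\lambda$, and no estimate of the factors.

For $k\le T-2$, let $x_i=(1,w_i')'$ and $K_{il}=\exp(-|z_i-z_l|^2/2)$. Define the matrices of order $k+2$
$$\hat A=\sum_{i,l=1}^nK_{il}x_ix_l',\qquad \hat B=\sum_j\sum_{i,l\in I_j}K_{il}x_ix_l'.$$
With independent units, $\hat B=\sum_ix_ix_i'$. Let $\chi^2_{1,1-\alpha}$ be the $1-\alpha$ quantile of $\chi^2(1)$. We reject when
$$\hat A-\chi^2_{1,1-\alpha}\hat B\quad\text{is positive definite}.\tag{6}$$
At the 5% level and for invertible $\hat B$, this means that the smallest eigenvalue of $\hat B^{-1}\hat A$ exceeds $3.84$.

**Proposition 5.** *Let $0<\alpha\le0.2$.*

*(a) Along any sequence of models (1) satisfying Assumption 7, the upper limit of the probability of (6) is at most $\alpha$. The values of $\mu$, $F$ and the $\beta_i$ are unrestricted and may depend on $n$.*

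*(b) Under (4) with i.i.d. units, blocks of size one and Assumption 6, the probability of (6) tends to one if $\delta_n\to0$ and $n\delta_n^2\to\infty$. The same holds for a fixed $\delta\ne0$ if Assumption 6 holds with $z$ computed at that $\delta$.*

Part (a) covers fewer than $k$ factors, weak factors, and unidentified factors. Hence the smallest $k$ that is not rejected is an asymptotically valid lower confidence bound for the number of factors. By Proposition 4(b), under Assumptions 1–3 and 5 no test of local level $\alpha$ is consistent when $n\delta_n^2$ stays bounded. The condition in (b) therefore cannot be weakened.

## 6 Concluding remarks

With martingale difference errors, the local empirical content of the short-panel factor model is the system (3). The Ledermann bound and the $n^{-1/2}$ detection threshold come from using covariances only. The generic limits of the model are $T-2$ factors and a variance of order $1/n$.

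The converse in Proposition 1(c) is local, and we do not describe the inequality restrictions that can bind elsewhere. The bounds in Proposition 4 assume random sampling and are approached as the number of moments grows. Test (6) is optimal in rate but conservative in level. Identification through nonlinearity may be weak when $k$ is large, and we have not studied finite-sample performance.

## A Proofs

### Notation and two identities

A polynomial is *multi-affine* if its degree in each variable is at most one. For $s=0,\dots,T$, let $\mathcal N_s$ be the space of multi-affine polynomials in $y_{>s}$ that vanish on $\mathcal A$. By (2), $m_C\in\mathcal N_{c_0-1}$.

Call an integrable function $u(b,y)$ *admissible* if
$$\int u(b,y)\,(y_t-v_t(b))\,dy_{\ge t}=0\quad\text{for all }t\text{ and almost all }(b,y_{<t}).$$
A density of $(\beta,y)$ satisfies Assumption 1 exactly when it is admissible. Let $u$ be admissible, bounded and of bounded support. In the integral of $u$ against a product of distinct outcomes, we can replace the latest $y_t$ by $v_t(b)$, and then repeat. Hence
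$$\int u(b,y)\,m_C(y)\,dy_{\ge c_0}=m_C(v(b))\int u(b,y)\,dy_{\ge c_0}=0.\tag{A.1}$$

On a box $B\times Y$, with $Y=Y_1\times\dots\times Y_T$, we take integrals and densities with respect to the uniform probability in each variable. Functions on the box are extended by zero. Let $e_t$ be the increasing affine function with mean zero and variance one on $Y_t$. Let $\Pi_t$ be the orthogonal projection, in the variable $y_t$, on the span of $1$ and $e_t$, and set $\Pi_0=0$.

Let $\varphi_s(y)$ be the vector of products $\prod_{t\in S}e_t(y_t)$ over all $S\subseteq\{s+1,\dots,T\}$, and define
$$R_s(b,y)=\varphi_s(v(b))'\varphi_s(y)=\prod_{t>s}\big[1+e_t(v_t(b))\,e_t(y_t)\big].$$
Each term of the product is a signed density in $y_t$ with mass one and mean $v_t(b)$. So, for $N$ multi-affine in $y_{>s}$,
$$\int R_s(b,y)N(y)\,dy_{>s}=N(v(b)).\tag{A.2}$$

It follows that *$\omega R_s$ is admissible whenever $\omega(b,y_{\le s})$ is bounded and $\Pi_s\omega=0$.* For $t>s$, the integral over $y_t$ vanishes. For $t\le s$, integration over $y_{>s}$ leaves $\omega$ times an affine function of $y_s$, and the integral over $y_s$ vanishes.

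### Proofs of Propositions 1–5

**Proof of Proposition 1:** (a) Let $S\subseteq\{c_0,\dots,T\}$. Iterated expectations, from the latest date in $S$ backward, give $E[\prod_{t\in S}y_t\mid\beta,y_{<c_0}]=\prod_{t\in S}v_t(\beta)$ when $|S|\le T-k$. Hence $E[m_C(y)\mid\beta,y_{<c_0}]=m_C(v(\beta))=0$.

(b) We use two lemmas. The first is algebraic.

**Lemma 1.** *Under Assumption 2, the polynomials $m_C(y)\prod_{t\in S}(y_t-\mu_t)$, with $c_0>s$ and $S\subseteq\{s+1,\dots,c_0-1\}$, form a basis of $\mathcal N_s$. In particular, $\dim\mathcal N_s$ does not depend on $\theta$.*

**Lemma 2.** *Let Assumption 2 hold, let $B$ be a box, and let $m(y)$ be locally integrable. Suppose that $\iint mu=0$ for every box $Y$ and every bounded admissible $u$ on $B\times Y$ with $\iint u=0$. Then $m$ is almost everywhere a constant plus $\sum_Ca_C(y_{<c_0})m_C(y)$, with locally integrable $a_C$.*

Fix $B$ and take $u$ as in Lemma 2. Enlarge $Y$ to $(-M,M)^T$, with $M\ge6\max_t\sup_B|v_t|$. Then
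$$R_0=\prod_t\big(1+3v_t(b)y_t/M^2\big)\ge2^{-T}.$$
So $R_0$ and $R_0+\eta u$ are admissible densities for small $\eta$. Both integrate $m$ to zero, which gives $\iint mu=0$. Lemma 2 applies. Integrating its conclusion against $R_0$ and using (A.1) shows that the constant is zero.

(c) Assumption 2 holds for all $\tilde\theta$ near $\theta$. Suppose that $\tilde p\in\mathcal P(\tilde\theta)$. In its representation, $y$ is bounded, and so is $E[y\mid\beta]=\tilde\mu+\tilde F\beta$. Then $\beta$ and $\varepsilon$ are bounded, and (a) gives (3).

The converse has two steps. We first move the parameter. Factor the density $q$ of $(\beta,y)$ into the density of $\beta$ and the conditional densities $q_t(y_t\mid b,y_{<t})$. All of them are bounded and bounded away from zero. With $\tilde v(b)=\tilde\mu+\tilde Fb$, replace each $q_t$ by
$$q_t+\big[e_t(\tilde v_t(b))-e_t(v_t(b))\big]e_t(y_t).$$
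This function has mass one and mean $\tilde v_t(b)$, and it is positive for $\tilde\theta$ near $\theta$. We obtain a density $q^*$ that is admissible at $\tilde\theta$, with $\|q^*-q\|_\infty=O(|\tilde\theta-\theta|)$. Its marginal $p^*$ for $y$ satisfies (3) at $\tilde\theta$.

We then correct the marginal with the next lemma.

**Lemma 3.** *Let Assumption 2 hold. Let $d$ be bounded on $Y$, with $\int d\,m_C\,dy_{\ge c_0}=0$ almost everywhere for each $C$. There is an admissible $u$ on $B\times Y$ with $\int u\,db=d$ and $\|u\|_\infty\le M\|d\|_\infty$. The constant $M$ is locally bounded in $\theta$.*

Apply the lemma at $\tilde\theta$ to $d=\tilde p-p^*$. The function $q^*+u$ is admissible at $\tilde\theta$ and has marginal $\tilde p$. It is uniformly within $O(\eta)$ of $q$, hence positive for small $\eta$. It is the required density of $(\beta,y)$. ∎

**Proof of Proposition 2:** Assumption 1 gives $\Sigma:=V[y]=L+V_\varepsilon$, where $L=FV[\beta]F'$ and $V_\varepsilon$ is diagonal. By Assumption 2, the kernel of $F_w'$ is spanned by a vector $\ell$ with no zero entry.

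(a) Mark the other representation with tildes. Since $E[w\mid z]=\mu_w+F_wE[\beta\mid z]$, the range of $V[E(w\mid z)]$ is the range of $F_w$, which has dimension $k$. The same formula shows that it is contained in the range of $\tilde F_w$. So $\tilde F$ has $k$ independent columns and $\tilde F_w'\ell=0$.

In both representations, it follows that
$$V_{\varepsilon,tt}=(\Sigma_{ww}\ell)_t/\ell_t\quad\text{for each of the last }k+1\text{ dates}.\tag{A.3}$$
Hence $L$ and $\tilde L$ have the same last $k+1$ columns. These form the matrix $FV[\beta]F_w'$, whose range is that of $F$ because $V[\beta]$ is non-singular. So $F$ and $\tilde F$ have the same range. Both factor spaces contain $E[y]$, and therefore coincide.

Finally, $L-\tilde L=F\Delta F'$ for some matrix $\Delta$, and $F_w\Delta F_w'=0$. Thus $\Delta=0$.

(b) Here $z=y_1$. Center $\beta$, so that $\mu=E[y]$. If Assumption 3 fails, then $a'E[\beta\mid y_1]=0$ for some $a\neq0$. Choose $\dot\ell$ with $F_w'\dot\ell=a$, and let $\ell^\eta=\ell+\eta\dot\ell$. Then
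$$E[(\ell^\eta)'(w-\mu_w)\mid y_1]=0.\tag{A.4}$$

Let $N^\eta$ be $\Sigma_{ww}$ minus the diagonal matrix with entries $(\Sigma_{ww}\ell^\eta)_t/\ell_t^\eta$. It annihilates $\ell^\eta$, and $N^0=L_{ww}$ has rank $k$. For small $\eta$, its range is therefore the orthogonal complement of $\ell^\eta$. By (A.4), $\mathrm{Cov}(w,y_1)=N^\eta h$ for some $h$. So
$$L^\eta=[h:I_{k+1}]'N^\eta[h:I_{k+1}]$$
has rank $k$ and agrees with $\Sigma$ off the diagonal. Its last $k+1$ columns converge to those of $L$ as $\eta\to0$. We can thus choose a basis $F^\eta$ of its range with $F^\eta\to F$. For $\eta\ne0$ the two ranges differ, because $(F_w^\eta)'\ell^\eta=0$ while $F_w'\ell^\eta=\eta a$.

We check (3) at $(\mu,F^\eta)$. Each $C$ omits one date $t$. For $t=1$, the restriction is (A.4). For $t=2$, $m_C$ is linear in $y-\mu$ and has mean zero. For $t\ge3$, $E[m_C]$ is $\ell_C$ evaluated at column $t$ of $\Sigma$. Since $\ell_C$ does not involve date $t$, we can use column $t$ of $L^\eta$ instead, and get zero. Proposition 1(c) with $\tilde p=p$ concludes.

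(c) There is a single set $C$, and $m_C$ is linear in $y-\mu$. With $\mu=E[y]$, (3) holds for every $\tilde F$. Proposition 1(c) concludes. ∎

**Proof of Proposition 3:** As $r$ ranges over smooth scalar functions with compact support, the vectors $\mathrm{Cov}(\beta,r(z))$ form a linear space. Its orthogonal complement is the set of $a$ for which $a'E[\beta\mid z]$ is constant. So Assumption 3 implies that $\mathrm{Cov}(\beta,r(z))$ is non-singular for some smooth, compactly supported $r$ with values in $\mathbb R^k$. Conversely, non-singularity for any bounded $r$ implies Assumption 3.

(a) With the law of $\beta$ fixed and $r$ bounded, this covariance is continuous in total variation. That proves openness.

For density, let $B\times Y_1$ be the given box. Let $r$ stack the orthonormal polynomials of degrees $2,\dots,k+1$ on $Y_1$, extended by zero. Choose a bounded $\chi$ on $B$ with $\int\chi\,db=0$ and $\int b\chi(b)'db=I_k$. Add $\eta\chi(b)'r(y_1)$ to the density of $(\beta,y_1)$, and keep the law of $y_{>1}$ given $(\beta,y_1)$.

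For small $\eta$ this defines a probability law. The marginal laws of $\beta$ and $y_1$ and the regression $E[y_1\mid\beta]$ are unchanged, so Assumption 1 still holds. The covariance $\mathrm{Cov}(\beta,r(y_1))$ increases by $\eta I_k$. It is therefore non-singular for all but finitely many $\eta$.

(b) Center $\beta$, and let $\kappa_{j,s}$ be the cumulant of order $s$ of its component $j$. If Assumption 3 fails, there is $a\ne0$ with $E[a'\beta\exp(\mathrm i xy_1)]=0$ for all real $x$. Divide by the characteristic function of $y_1$ and expand at $x=0$. We get
$$\sum_ja_j\kappa_{j,s+1}f_{1,j}^{\,s}=0\quad\text{for all }s\ge1.$$

By Marcinkiewicz (1939), a cumulant generating function cannot be a polynomial of degree above two. So each non-Gaussian component has infinitely many non-zero cumulants. We can then choose distinct $s_1,\dots,s_k$ with $\kappa_{j,s_j+1}\ne0$, taking $s_j=1$ for a Gaussian component.

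The determinant of $(\kappa_{j,s_l+1}f_{1,j}^{\,s_l})_{l,j}$ is a polynomial in $f_1$ in which $\prod_jf_{1,j}^{\,s_j}$ has a non-zero coefficient. It vanishes only on a null set. Outside that set, $a=0$. ∎

**Proof of Proposition 4:** Steps (i) and (ii) find the tangent space. Steps (iii)–(v) prove parts (a)–(c).

(i) *Scores.* Let $x\in\mathbb R^T$ be an affine function of $(\beta,\lambda)$. Shift $y$ by $\eta x$, and multiply the law of the latent variables by $1+\eta\bar u$. Take as dominating measure the law of $(\beta,\lambda)$ times Lebesgue measure. The root density of $(\beta,\lambda,y-v(\beta))$ is then $U_\eta(\sqrt{1+\eta\bar u}\sqrt\pi)$, where $U_\eta$ translates the last argument by $\eta x$.

The operators $U_\eta$ are unitary and strongly continuous on $L^2$. Moreover,
$$U_\eta\sqrt\pi-\sqrt\pi=-\int_0^\eta U_s(x'\nabla\sqrt\pi)\,ds,$$
and $x'\nabla\sqrt\pi\in L^2$ by Assumption 5(c). So the path is differentiable in quadratic mean, with score $\bar u-x'\nabla\log\pi$.

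Differentiability in quadratic mean passes to a statistic, whose score is the conditional expectation of the original score (Le Cam and Yang (1988)). The score for $y$ is thus $E[\bar u\mid y]+S[x]$, where $S[x]=-E[x'\nabla\log\pi\mid y]$. Let $S_\lambda=S[g\lambda]$, the score of (4). Define $S_\theta$ by $h'S_\theta=S[\dot v_h(\beta)]$, where $\dot v_h$ is the derivative of $v$ with respect to $\theta$ in direction $h$.

Let $\psi(y)$ be smooth, with $\psi$ and $\nabla\psi$ of order $O(1+|y|^{T-k})$. Integration by parts in $\varepsilon$ gives
$$E[\psi\,S[x]]=E[x'\nabla\psi].\tag{A.5}$$
All terms are integrable by Assumption 5 and the Cauchy–Schwarz inequality. Hence $E[\Psi_JS_\lambda]=d_J$. By Proposition 1(a), $E[\Psi_J(\mu+F\beta+\varepsilon;\theta)]=0$ for all nearby $\theta$. Differentiating this identity and using (A.5) gives $E[\Psi_JS_\theta']=-D_J$.

(ii) *Tangent space.* Let $\mathcal T$ be the closure of the linear space of scores $E[\bar u\mid y]$ of regular paths with $h=0$. We claim that $\mathcal H$ is the orthogonal complement of $\mathcal T$ among the mean-zero functions in $L^2(P)$. Proposition 1(a), applied along the paths, gives $\mathcal H\perp\mathcal T$.

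Conversely, let $m\perp\mathcal T$ have mean zero. It is locally integrable by Assumption 5(a). Let $q$ be the density of $(\beta,y)$. For $u$ as in Lemma 2, the bounded function $\bar u=u/q$ defines a regular path, so $\iint mu=0$. Hence $m$ is a constant plus $\sum_Ca_Cm_C$.

It remains to show that any square integrable sum $m^*=\sum_{c_0\ge s}a_Cm_C$ with measurable coefficients lies in $\mathcal H$. For bounded coefficients this follows by smooth approximation. In general we use backward induction on $s$, starting from the empty sum. Let $1_M$ indicate that $|a_C|\le M$ for all $C$ with $c_0=s$. It is a function of $y_{<s}$. In $1_Mm^*$, the terms with $c_0=s$ have bounded coefficients. The sum of the other terms is then square integrable, and lies in $\mathcal H$ by induction. Since $1_Mm^*\to m^*$ in $L^2(P)$, we get $m^*\in\mathcal H$. The constant in $m$ is then zero, and the claim follows.

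(iii) *Estimation.* Let $\Pi_{\mathcal H}$ be the projection on $\mathcal H$. By step (i), $\mathcal I_J$ is the variance of the projection of $S_\theta$ on the span of $\Psi_J$. So $\mathcal I_J\to\mathcal I:=V[\Pi_{\mathcal H}S_\theta]$.

Choose a smooth, compactly supported $r$ with $\mathrm{Cov}(\beta,r(z))$ non-singular. Let $Q(y)$ stack $y$, $yy'$, $r(z)$ and $wr(z)'$. The cofactors of $\mathrm{Cov}(w,r(z))$ give $\ell$, and (A.3) gives the last $k$ columns of $L$. Normalizing their bottom block to $I_k$ gives $F$, and then $\mu=E[y]-FE[y_{>T-k}]$. Thus, locally in the model, $\theta=G(E[Q])$ for a smooth map $G$. Sample moments yield a root-$n$ consistent estimator $\tilde\theta$.

Differentiating $\theta=G(E[Q])$ along a regular path with direction $h$ and score $S$ gives $h=\dot G\,E[QS]$, by (A.5). If $h'\mathcal Ih=0$, then $h'S_\theta\in\mathcal T$ by step (ii). We can then make $S$ arbitrarily small with $h$ fixed, so $h=0$. Hence $\mathcal I$ is non-singular.

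By step (ii), the efficient influence function for $\theta$ is $\mathcal I^{-1}\Pi_{\mathcal H}S_\theta$. By the convolution theorem for a linear tangent set (van der Vaart (1998), Theorem 25.20), the limit law of any regular estimator is the convolution of $N(0,\mathcal I^{-1})$ with another law.

Let $\bar\Psi_J$ denote a sample mean, and let hats denote sample analogues at $\tilde\theta$. Define
$$\hat\theta=\tilde\theta-\hat{\mathcal I}_J^{-1}\hat D_J'\hat\Omega_J^{-1}\bar\Psi_J(\tilde\theta).$$
The function $\Psi_J$ is a polynomial in $\theta$ with square integrable coefficients. A Taylor expansion gives $\sqrt n(\hat\theta-\theta)=-\mathcal I_J^{-1}D_J'\Omega_J^{-1}\sqrt n\,\bar\Psi_J(\theta)+o_p(1)$. Part (a) follows.

(iv) *Power.* By step (i), $\tau_J$ is the minimum over $h$ of the norm of the projection of $S_\lambda-h'S_\theta$ on the span of $\Psi_J$. Since $\mathcal I$ is non-singular,
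$$\tau_J\to\tau:=\min_h\|\Pi_{\mathcal H}(S_\lambda-h'S_\theta)\|=\inf_S\|S_\lambda-S\|.$$
The infimum is over the scores of regular paths, and the last equality uses step (ii).

Compare (4) with a regular path of score $S$ at $\eta=c/\sqrt n$. By differentiability in quadratic mean, their log-likelihood ratio is asymptotically $N(-\nu^2/2,\nu^2)$ under that path, with $\nu=c\|S_\lambda-S\|$. The Neyman–Pearson lemma bounds the limiting power by $\Phi(\nu-\Phi^{-1}(1-\alpha))$. Taking the infimum over $S$ gives (5).

For attainment, let $h_J$ be the minimizer defining $\tau_J$, and let $a=\Omega_J^{-1}(d_J+D_Jh_J)$. Then $a'D_J=0$ and $a'\Omega_Ja=a'd_J=\tau_J^2$. Under $P$, the statistic
$$\frac{\sqrt n\,a'\bar\Psi_J(\hat\theta)}{[a'(\hat\Omega_J-\hat D_J\hat{\mathcal I}_J^{-1}\hat D_J')a]^{1/2}}$$
equals $\sqrt n\,a'\bar\Psi_J(\theta)/\tau_J+o_p(1)$. If $J$ is so small that $\mathcal I_J$ is singular, $\sqrt n\,a'\bar\Psi_J(\tilde\theta)/(a'\hat\Omega_Ja)^{1/2}$ has the same expansion. By Le Cam's third lemma, the limit is $N(0,1)$ along regular paths and $N(c\tau_J,1)$ under (4). Part (b) follows.

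(v) *Positivity.* Suppose that $\tau=0$. By (A.5), there is $h$ such that $x=g\lambda-\dot v_h(\beta)$ satisfies $E[x'\nabla\psi]=0$ for every generator $\psi$ of $\mathcal H$. Let $C$ be the last $k+1$ dates and take $\psi=a(z)\ell_C(y-\mu)$. Then
$$x'\nabla\psi=\big(x_{<T-k}'\nabla a(z)\big)\,\ell_C(\varepsilon)+a(z)\,\ell_C(x).$$
The first term has mean zero by (4). Since $a$ is arbitrary, $E[\ell_C(x)\mid z]=0$. But $\ell_C(x)$ is affine in $(\beta,\lambda)$, with coefficient $\det[g_w:F_w]\neq0$ on $\lambda$. This contradicts Assumption 6. ∎

**Proof of Proposition 5:** Write $K_{il}=\langle\kappa(z_i),\kappa(z_l)\rangle$, where $\kappa(z)$ is the function $x\mapsto(\cos x'z,\sin x'z)$ in the $L^2$ space of the standard Gaussian measure. The map $\kappa$ is continuous and $\|\kappa(z)\|=1$.

(a) Take a unit vector $\ell$ with $F_w'\ell=0$, and let $a=(-\ell'\mu_w,\ell')'$. Then
$$a'\hat Aa=\Big\|\sum_j\xi_j\Big\|^2,\qquad a'\hat Ba=\sum_j\|\xi_j\|^2,\qquad \xi_j=\sum_{t\ge T-k}\ell_t\sum_{i\in I_j}\varepsilon_{i,t}\kappa(z_i).$$
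Rejection implies $a'\hat Aa>\chi^2_{1,1-\alpha}\,a'\hat Ba$.

The $\xi_j$ are independent and centered. Let $K^{(j)}$ be the kernel matrix of block $j$, and let $V_{j,t}$ be the conditional variance of its errors. The martingale property gives
$$E\|\xi_j\|^2=\sum_t\ell_t^2\,E[\mathrm{Tr}(K^{(j)}V_{j,t})]\ge\underline c\,|I_j|.$$
Minkowski's inequality gives $E\|\xi_j\|^4=O(|I_j|^4)$. With $s_n^2=\sum_jE\|\xi_j\|^2\ge\underline c\,n$, we get $s_n^{-4}\sum_jE\|\xi_j\|^4\to0$. Hence $a'\hat Ba/s_n^2\to1$ in probability. By the Cauchy–Schwarz inequality, $s_n^{-3}\sum_jE\|\xi_j\|^3\to0$.

Let the $\xi_j^*$ be independent centered Gaussian elements with the same covariances as the $\xi_j$. They satisfy $E\|\xi_j^*\|^3\le3E\|\xi_j\|^3$. Let $\phi$ be smooth and increase from zero at $\chi^2_{1,1-\alpha}-2\eta$ to one at $\chi^2_{1,1-\alpha}-\eta$. The map $\xi\mapsto\phi(\|\xi\|^2)$ has a bounded third derivative. Replace the $\xi_j$ by the $\xi_j^*$ one at a time and expand to second order. The total error is $O(s_n^{-3}\sum_jE\|\xi_j\|^3)$, so the rejection probability is at most
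$$\Pr\Big(s_n^{-2}\Big\|\sum_j\xi_j^*\Big\|^2\ge\chi^2_{1,1-\alpha}-2\eta\Big)+o(1).$$

Székely and Bakirov (2003) show that a non-negative quadratic form $X$ in centered Gaussian variables with $E[X]=1$ satisfies $\Pr(X\ge x)\le\Pr(\chi^2(1)\ge x)$ for all $x\ge1.54$. The bound extends to infinite sums by taking limits. For $\alpha\le0.2$ we have $\chi^2_{1,1-\alpha}>1.64$. Letting $\eta\to0$ proves (a).

(b) Let $\zeta_i=(1,\beta_i',\lambda_i)'$. For any $a=(a_0,\ell')'$,
$$a'x_i=\gamma'\zeta_i+\ell'\varepsilon_{i,w},\qquad\gamma=(a_0+\ell'\mu_w,\ \ell'F_w,\ \delta_n\ell'g_w)'.$$
Since $[F_w:g_w]$ is non-singular and $\delta_n$ is bounded, $|\gamma|\ge c_*|\delta_n||a|$ for some $c_*>0$.

The operator $\hat H=n^{-1}\sum_i\kappa(z_i)\zeta_i'$ has variance $O(1/n)$. By dominated convergence, its mean tends to $H=E[\kappa(z)\zeta']$, with $z$ computed at the limit of $\delta_n$. If $H\gamma=0$, uniqueness of Fourier transforms gives $E[\gamma'\zeta\mid z]=0$, and Assumption 6 gives $\gamma=0$. So $H$ is bounded below on $\mathbb R^{k+2}$.

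The average $n^{-1}\sum_i\kappa(z_i)\varepsilon_{i,w}'$ is centered, and hence $O_p(n^{-1/2})$. Therefore, for some $c'>0$, with probability tending to one and uniformly over unit vectors $a$,
$$(a'\hat Aa/n)^{1/2}\ge c'\sqrt n\,|\delta_n|-O_p(1),\qquad a'\hat Ba/n\le n^{-1}\sum_i|x_i|^2=O_p(1).$$
Since $n\delta_n^2\to\infty$, (6) holds with probability tending to one. ∎

### Proofs of Lemmas 1–3

**Proof of Lemma 1:** By translation, take $\mu=0$. If $T-s\le k$, then $\mathcal A$ projects onto all values of $y_{>s}$, so $\mathcal N_s=\{0\}$ and the list is empty. Otherwise, deleting the first $s$ rows preserves Assumption 2. It is thus enough to treat $s=0$.

We use induction on $T$, allowing $0\le k\le T$. For $k=T$, the space is zero and the list is empty. For $k=0$, set $m_{\{c\}}=y_c$. The list then consists of all non-constant multi-affine monomials, which form a basis.

Let $1\le k<T$. Let $\mathcal A'$ be the projection of $\mathcal A$ on the first $T-1$ coordinates, and let $\mathcal A''=\{x:(x,0)\in\mathcal A\}$. They satisfy Assumption 2 with dimensions $k$ and $k-1$. Let $\mathcal N'$ and $\mathcal N''$ be the spaces of multi-affine polynomials that vanish on them.

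Setting $y_T=0$ maps $\mathcal N_0$ into $\mathcal N''$. The kernel of this map is $y_T\mathcal N'$, because $y_T$ is a non-zero linear form on $\mathcal A$.

The listed polynomials with $T\notin C$ are $y_T$ times the list for $\mathcal A'$. By induction they form a basis of the kernel.

If $T\in C$, setting $y_T=0$ turns $\ell_C$ into a non-zero form on the dates $C\setminus\{T\}$ that vanishes on $\mathcal A''$. Such a form is unique up to scale. The product in (2) is the same for $C$ and for $C\setminus\{T\}$, and is empty in both cases if $k=1$. So the listed polynomials with $T\in C$ map to non-zero multiples of the list for $\mathcal A''$, which is a basis of $\mathcal N''$. The two groups together form a basis of $\mathcal N_0$. ∎

**Proof of Lemma 2:** Let the vector $N_s(y)$ list a basis of a complement of $\mathcal N_s$ among the multi-affine polynomials in $y_{>s}$. The components of $N_s(v(b))$ are linearly independent on $B$. We show by backward induction on $s$ that
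$$m=\alpha_s(y_{\le s})'N_s(y)+\sum_Ca_C(y_{<c_0})m_C(y),\tag{A.6}$$
with locally integrable coefficients. For $s=T$, take $N_T=1$ and $\alpha_T=m$.

Suppose that (A.6) holds for some $s\ge1$. On any box $Y$, take
$$u=\chi(b)\,\phi(y_{<s})\,r(y_s)\,R_s(b,y),$$
with $\chi,\phi,r$ bounded and $\Pi_sr=0$. This function is admissible and integrates to zero. By (A.1) and (A.2),
$$0=\iint mu=\Big(\int\chi(b)N_s(v(b))\,db\Big)'\int\alpha_s\,\phi\,r\,dy_{\le s}.$$
The first vector takes every value as $\chi$ varies. So the second vanishes for all $\phi$ and $r$, which means that $\alpha_s$ is affine in $y_s$ almost everywhere on the box. The coefficients agree on nested boxes. Hence $\alpha_s$ is affine in $y_s$ globally, with locally integrable coefficients.

Therefore $\alpha_s'N_s$ is multi-affine in $y_{\ge s}$, with coefficients depending on $y_{<s}$. Expanding it in $N_{s-1}$ and the basis of $\mathcal N_{s-1}$ from Lemma 1 gives (A.6) for $s-1$.

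At $s=0$, take $u=\chi(b)R_0(b,y)$ with $\int\chi\,db=0$. The same calculation shows that $\alpha_0'N_0(v(b))$ is constant on $B$. So $\alpha_0'N_0$ is a constant plus an element of $\mathcal N_0$, and Lemma 1 concludes. ∎

**Proof of Lemma 3:** For $s=0,\dots,T$, let $h_s(y_{\le s})=\int d\,\varphi_s\,dy_{>s}$. A telescoping sum gives
$$d=\sum_{s=0}^T(I-\Pi_s)\Pi_{s+1}\cdots\Pi_T\,d=\sum_{s=0}^T\varphi_s(y)'(I-\Pi_s)h_s.\tag{A.7}$$

Let $\Gamma_s=\int\varphi_s(v(b))\varphi_s(v(b))'db$. Its kernel is the set of $a$ with $a'\varphi_s\in\mathcal N_s$. For such $a$, expand $a'\varphi_s$ in the basis of Lemma 1 and integrate each term first over $y_{\ge c_0}$. The hypothesis on $d$ gives $a'h_s=0$ almost everywhere. So $h_s$, and hence $(I-\Pi_s)h_s$, takes values in the range of $\Gamma_s$.

With $\Gamma_s^+$ the Moore–Penrose inverse, define
$$u=\sum_{s=0}^T\omega_sR_s,\qquad\omega_s(b,y_{\le s})=\varphi_s(v(b))'\,\Gamma_s^+(I-\Pi_s)h_s.$$
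Each term is admissible because $\Pi_s\omega_s=0$. Moreover,
$$\int\omega_sR_s\,db=\varphi_s(y)'\Gamma_s\Gamma_s^+(I-\Pi_s)h_s=\varphi_s(y)'(I-\Pi_s)h_s.$$
By (A.7), $\int u\,db=d$.

Finally, $\Gamma_s$ is continuous in $\theta$, and its rank is constant by Lemma 1. So $\Gamma_s^+$ is continuous in $\theta$. The maps $d\mapsto(I-\Pi_s)h_s$ are bounded in the supremum norm and do not involve $\theta$. The bound on $u$ follows. ∎
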